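\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thm}{The Carter--Payne Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\h}{\mathscr{H}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cont}{\operatorname{cont}}

\begin{document}
\title{Dimensions of Carter--Payne homomorphism spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

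\begin{abstract}
We determine the space of homomorphisms between two Specht modules for the Hecke algebra of a symmetric group when $q\ne-1$ and the partitions differ by moving $\gamma$ nodes from one row to another, for every $\gamma$ smaller than the quantum characteristic. In characteristic zero this accounts for all the pairs in the Carter--Payne theorem. For $\gamma=1$, Lyle proved that the Carter--Payne spaces are one dimensional. We show that for $\gamma=2$ the dimension is a Fibonacci number which can be read from the abacus. For each $\gamma\ge2$, and any field and parameter for which Carter--Payne pairs exist, we deduce that the dimensions are unbounded.
\end{abstract}
\maketitle

\section{Introduction}
Let $\h=\h_{F,q}(\sym n)$ be the Hecke algebra of the symmetric group over a field $F$ of characteristic $p\ge0$, and let $S^\lambda$ be the Specht module of Dipper and James~\cite{DJ1} indexed by a partition $\lambda$ of $n$. We assume that $1+q+\dots+q^{e-1}=0$ for some $e>1$, and take $e$ minimal. Call $(\lambda,\mu)$ a \emph{$\gamma$-pair} if $\lambda$ and $\mu$ are partitions of $n$ and, for some $a<b$,
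\[\lambda_a=\mu_a+\gamma,\qquad \lambda_b=\mu_b-\gamma,\qquad \lambda_i=\mu_i\quad(i\ne a,b),\]
where $\gamma>0$. Put $h=\mu_a-\mu_b+b-a+\gamma$. The pair is a \emph{Carter--Payne pair} if $h$ has a divisor $N>\gamma$ such that $N=e$, or $p>0$ and $N=ep^l$ for some $l\geq 0$.

\begin{thm}
If $(\lambda,\mu)$ is a Carter--Payne pair then $\Hom_\h(S^\lambda,S^\mu)\ne0$.
\end{thm}

For $q=1$ this is due to Carter and Payne~\cite{CP}, and for arbitrary $q$ to Dixon~\cite{Dixon}. Other constructions and generalisations are given in~\cite{FM,LM2,LM3,Witty,FC}. Our concern is the dimension of the space.

When $\gamma=1$ and $e\ne2$, Lyle~\cite{L1} proved that the dimension is one; for $q=1$ see also~\cite{EM,Ku}. She obtained the same conclusion when $b=a+1$. Homomorphism spaces between Weyl modules for $\mathrm{GL}_3$ also have dimension at most one~\cite{CoxP,MS}. Spaces of large dimension were found by Dodge~\cite{Dodge} and Lyle~\cite{L3}, but for partitions which do not form a $\gamma$-pair. The introduction of~\cite{LM2} reports that Dixon's unpublished thesis, which we have not seen, proves one dimensionality for the Weyl modules of every Carter--Payne pair. More recently, Evangelou, Maliakas and Stergiopoulou~\cite{EMS}, Section~4, have recorded these dimensions as unknown.

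Our main result, Theorem~\ref{main}, determines $\Hom_\h(S^\lambda,S^\mu)$ for every $\gamma$-pair with $\gamma<e$ and $e\ne2$. No condition is placed on the rows between $a$ and $b$. To each intervening row of the abacus we attach an explicit monomial ideal in an algebra which depends only on $F$ and $\gamma$, and the answer is expressed by the tensor product of these ideals. For $\gamma=1$ the ideals are trivial and we recover Lyle's theorem. For $\gamma=2$ we obtain a closed formula in the Fibonacci numbers $f_1=f_2=1$, $f_3=2,\dots$. (See Corollary~\ref{two}.) For example, if $e=3$ then
\begin{equation}\label{example}
\dim\Hom_\h\big(S^{(3k+3,\,3k,\,3k-1,\,\dots,\,3)},\,S^{(3k+1,\,3k,\,\dots,\,3,\,2)}\big)=f_{2k-1}
\end{equation}
for all $k\ge1$. In particular there are two independent maps $S^{(9,6,5,4,3)}\to S^{(7,6,5,4,3,2)}$ for $\sym{27}$ in characteristic $3$. When $e\ne2$ these spaces are isomorphic to the corresponding spaces for Weyl modules~\cite{DJ2}, Section~8, so the statement reported in~\cite{LM2} is false.

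In fact one dimensionality fails for every $\gamma\ge2$. In Theorem~\ref{unbounded} we show that, for fixed $F$, $q$ and $\gamma\ge2$, the dimension can grow exponentially with the number of rows. That theorem includes the cases $e=2$ and $\gamma\ge e$, where we obtain lower bounds but not exact dimensions.

Like Lyle and Mathas~\cite{LM3}, we work with quiver Hecke algebras. We remove rows from the top of both partitions, and keep track of the moving nodes by a module on $\gamma$ strands. The restriction argument in Lemma~\ref{peel} is close to Muth's work on skew Specht modules~\cite{Muth}, and the computation in Proposition~\ref{ideal} is modelled on the intertwiners of Kang, Kashiwara and Kim~\cite{KKK}.

\section{The Hecke algebras and the quiver Hecke algebras}\label{hecke}
This section contains the known results that we need. Until Section~\ref{large} we suppose that $e\ge3$. We use left modules, ignore gradings, and write $[s,t]=\{s,s+1,\dots,t\}$.

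A \emph{content} is a finite multiset $\beta$ of residues in $\Z/e\Z$. We write contents additively and order them by inclusion. The quiver Hecke algebra $R(\beta)$ of type $A^{(1)}_{e-1}$~\cite{KL,BK} is generated by orthogonal idempotents $1_\bi$, one for each ordering $\bi$ of $\beta$, commuting dots $x_k$, and crossings $\psi_k$. Generators on disjoint strands commute, and
\begin{gather}
(x_{k+1}\psi_k-\psi_kx_k)1_\bi=(\psi_kx_{k+1}-x_k\psi_k)1_\bi=\delta_{i_k,i_{k+1}}1_\bi,\label{dot}\\
\psi_k^21_\bi=\begin{cases}0&\text{if }i_{k+1}=i_k,\\ \pm(x_{k+1}-x_k)1_\bi&\text{if }i_{k+1}=i_k\pm1,\\ 1_\bi&\text{otherwise}.\end{cases}\label{square}
\end{gather}
The braid relation for $\psi_k,\psi_{k+1}$ holds on $1_\bi$ whenever $i_k\ne i_{k+2}$.

There is an anti-involution fixing the generators. We use it to regard a left module $M$ as a right module $M^\dagger$, and the dual $M^*$ as a left module. We write $M\circ M'$ for the induction product and $\Res_{\beta,\beta'}$ for restriction to $R(\beta)\otimes R(\beta')$, replacing $\beta'$ by $*$ when it is determined by the context. For finite dimensional $M$ and $M'$ of contents $\xi$ and $\xi'$, there are natural isomorphisms
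\begin{equation}\label{adj}
\begin{gathered}
\Hom(M\circ M',V)\cong\Hom(M\boxtimes M',\Res_{\xi,\xi'}V),\\
\Hom(V,M\circ M')\cong\Hom(\Res_{\xi',\xi}V,M'\boxtimes M),\\
(M\circ M')^*\cong M'^*\circ M^*;
\end{gathered}
\end{equation}
see~\cite{LV}, Theorem~2.2.

The module $\Res_{\beta,*}(M\circ M')$ has a natural \emph{Mackey filtration}~\cite{KL}, Proposition~2.18. Its factors are obtained from the modules $\Res_{\eta,*}M\boxtimes\Res_{\beta-\eta,*}M'$ by inducing the first and third blocks of strands together, and the second and fourth together. Each factor is generated by crossing the second block over the third. The factors are ordered by the size of these two blocks, with the smallest at the bottom.

The node $(i,j)$ of a partition lies on \emph{diagonal} $j-i$, and its residue is $j-i$ modulo $e$. A partition formed from consecutive rows of a larger one retains the diagonals and residues of the larger one, as do its subpartitions. This only rotates the quiver. Let $\cont\nu$ be the multiset of residues of $\nu$. Let $\mf t^\nu$ be the tableau filled in order along the rows, and $\bi^\nu$ its residue sequence.

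By~\cite{BK}, the blocks of $\h$ are quotients of the algebras $R(\beta)$, compatibly with restriction to smaller symmetric groups. Let $S(\nu)$ be the dual of $S^\nu$, which is the cell module of~\cite{Mathas}. Thus
\[\Hom_\h(S^\lambda,S^\mu)\cong\Hom(S(\mu),S(\lambda)).\]
The module $S(\nu)$ has a generator $z^\nu\in1_{\bi^\nu}S(\nu)$ which is killed by all the dots, and by $\psi_j$ whenever $s_j=(j,j+1)$ lies in the Young subgroup $\sym\nu$. The formulae of~\cite{BK} show that any vector $v$ with these properties in an $\h$-module satisfies $T_jv=qv$ for $s_j\in\sym\nu$, where $T_1,\dots,T_{n-1}$ are the usual generators of $\h$. For each standard $\nu$-tableau $\mf t$, choose a reduced expression for the permutation taking $\mf t^\nu$ to $\mf t$, and let $\psi_{\mf t}$ be the corresponding product of crossings.

\begin{theorem}[\cite{BKW}, Section 4, and \cite{KMR}]\label{specht}
The following hold for any choice of reduced expressions.
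\begin{enumerate}
\item The vectors $\psi_{\mf t}z^\nu$ form a basis of $S(\nu)$.
\item The restriction of $S(\nu)$ to the first $m$ strands has a filtration by spans of basis vectors. There is one factor for each partition $\tau\subseteq\nu$ of $m$ and each standard filling of $\nu/\tau$ by $m+1,\dots,|\nu|$. This factor is isomorphic to $S(\tau)$, and its basis is indexed by the tableaux which extend the filling.
\item If $\sigma$ consists of the first $k$ rows of $\nu$ and $\bar\nu$ of the remaining rows, then $z^\sigma\otimes z^{\bar\nu}\mapsto z^\nu$ defines a surjection $S(\sigma)\circ S(\bar\nu)\to S(\nu)$.
\end{enumerate}
\end{theorem}

Part (2) is the branching rule applied repeatedly. Part (3) holds because the defining relations in~\cite{KMR} for $S(\sigma)$ and $S(\bar\nu)$ are among those for $S(\nu)$. The semistandard homomorphism theorem has the following consequence, in which $M^\alpha$ is the permutation module of a composition $\alpha$.

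\begin{theorem}[\cite{DJ2}, Corollary 8.7]\label{dom}
We have $\End(S(\tau))=F$. If $\tau$ has more rows than $\alpha$, then $\Hom(M^\alpha,S(\tau))=0$; so also $\Hom(S(\alpha),S(\tau))=0$ when $\alpha$ is a partition.
\end{theorem}

Next is the dual form of the kernel intersection theorem. Given $k\ge1$ and $1\le t\le\mu_{k+1}$, put $m=\mu_1+\dots+\mu_k$. Let $C_{k,t}=\sum_dT_d$, where $d$ runs over the minimal left coset representatives of $\sym{\mu_k}\times\sym t$ in the symmetric group on $[m-\mu_k+1,m+t]$.

\begin{theorem}[\cite{L2}, Theorem 2.3]\label{pres}
Let $v$ be an element of an $\h$-module such that $T_jv=qv$ for all $s_j\in\sym\mu$, and $C_{k,t}v=0$ for all $k$ and $t$. Then $z^\mu\mapsto v$ extends to a homomorphism on $S(\mu)$.
\end{theorem}

\begin{theorem}[\cite{Donkin}, Proposition 10.4; \cite{LM1}, Theorem 3.2]\label{removal}
If $\lambda$ and $\mu$ have equal first rows, or equal first columns, then deleting these does not change $\dim\Hom(S^\lambda,S^\mu)$.
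\end{theorem}

\section{Moving fewer than $e$ nodes}
\subsection{Background}
Throughout this section $(\lambda,\mu)$ is a $\gamma$-pair with $\gamma<e$. If $e\nmid h$ then $\cont\lambda\ne\cont\mu$, because a cyclic interval of length $\gamma<e$ in $\Z/e\Z$ determines its first element. In that case there are no non-zero homomorphisms. So suppose that $h=(r+1)e$, and set
\[u_i=\mu_i-\mu_b+b-i+\gamma\qquad(a\le i\le b).\]
Then $h=u_a>u_{a+1}>\dots>u_b=\gamma$. These numbers may be viewed as bead positions on an abacus with $e$ runners.

\begin{definition}
The \emph{windows} of $(\lambda,\mu)$ are the sets
\[\rho_m=\{j\in[0,\gamma]\mid me+j=u_i\text{ for some }a<i<b\}\qquad(1\le m\le r).\]
Any $\rho\subseteq[0,\gamma]$ divides $[0,\gamma]$ into maximal intervals which lie inside or outside $\rho$. Those which contain neither $0$ nor $\gamma$ are the \emph{runs} of $\rho$.
\end{definition}

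For example, if $e=3$, $\lambda=(9,6,5,4,3)$ and $\mu=(7,6,5,4,3,2)$, then the $u_i$ are $12,10,8,6,4,2$. The windows are $\{1\},\{0,2\},\{1\}$, and each has the single run $\{1\}$.

Let $P=F[y_1,\dots,y_\gamma]$. Let $A$ be the $P$-algebra with $P$-basis $\{E_{D,D'}\mid D,D'\subseteq[1,\gamma-1]\}$ and multiplication
\begin{equation}\label{mult}
E_{D,D'}E_{D',D''}=\prod_{j\in(D\triangle D')\cap(D'\triangle D'')}(y_{j+1}-y_j)\;E_{D,D''},
\end{equation}
where $\triangle$ denotes symmetric difference and all other products of basis elements are zero. Let $L$ be the one dimensional $A$-module on which $E_{\emptyset,\emptyset}$ acts as $1$, while the $y_i$ and the other basis elements act as $0$.

\begin{definition}
For $\rho\subseteq[0,\gamma]$ and $Z\subseteq[1,\gamma-1]$, let
\[J_\rho(Z)=\bigcap_{[s,t]}(y_s,y_{s+1},\dots,y_{t+1})\subseteq P,\]
where $[s,t]$ ranges over the runs of $\rho$ contained in $Z$. An empty intersection is $P$. Let $Z(D,D')$ be the set of $j\in[1,\gamma-1]$ which lie in all or in none of $D$, $D'$ and $\rho$. Define
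\[I_\rho=\bigoplus_{D,D'}J_\rho\big(Z(D,D')\big)E_{D,D'}.\]
\end{definition}

By (\ref{mult}), $I_\rho$ is a two-sided ideal of $A$. We can now state our main result.

\begin{theorem}\label{main}
Suppose that $e\ne2$ and that $(\lambda,\mu)$ is a $\gamma$-pair with $\gamma<e$. If $e\nmid h$ then $\Hom_\h(S^\lambda,S^\mu)=0$. If $e\mid h$ and the windows are $\rho_1,\dots,\rho_r$, then
\[\Hom_\h(S^\lambda,S^\mu)\cong\Hom_A\big(I_{\rho_r}\otimes_A\dots\otimes_AI_{\rho_1}\otimes_AL,\;L\big).\]
\end{theorem}

Using Theorem~\ref{removal}, we delete the rows above row $a$ and renumber so that $a=1$. We then delete the first $\lambda_b$ columns and add $b$ columns of length $b$. The windows are unaffected. Hence we may assume that both partitions have $b$ rows and that $\lambda_b=b$. Now $u_i=\mu_i-i$ is the diagonal of the last node in row $i$ of $\mu$, and each row of $\mu$ has more than $\gamma$ nodes. The moving nodes have residues $1,\dots,\gamma$.

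For $0\le m\le r$, let $\sigma_m$ be the partition formed by the rows $i$ of $\mu$ with $1<i<b$ and $\lfloor u_i/e\rfloor=m$. Put $\rho_0=\emptyset$, so that $I_{\rho_0}=A$. From top to bottom, $\mu$ consists of $(\mu_1),\sigma_r,\dots,\sigma_0,(\mu_b)$. If $\sigma_m$ is empty then $I_{\rho_m}=A$, and we omit it.

We regard subsets of $[1,\gamma]$ as contents, and put $\theta=[1,\gamma]$. In $R(\theta)$ the strands have distinct residues. So the dot $y_i$ on the strand of residue $i$ is central, and all braid relations hold. For orderings $w,w'$ of $\theta$, the $P$-module $1_{w'}R(\theta)1_w$ is free on the reduced product of crossings $E_{w',w}$. Put
\[D(w)=\{j\mid j+1\text{ precedes }j\text{ in }w\}.\]
By (\ref{square}), the $E_{w',w}$ multiply according to (\ref{mult}), with $D(w)$ in place of $D$. In particular $1_w$ and $1_{w'}$ are equivalent idempotents if $D(w)=D(w')$. Choosing one $w$ for each $D$ therefore gives a Morita equivalence between $R(\theta)$ and $A$. We keep the names $I_\rho$ and $L$ for the corresponding ideal and module of $R(\theta)$. Thus $L$ is one dimensional with residue sequence $(1,\dots,\gamma)$.

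\subsection{Preliminary results}
Fix $\rho\subseteq[0,\gamma]$. Consider the path with vertices $0,1,\dots,\gamma+1$, in which edge $j$ joins $j$ and $j+1$. Direct this edge from $j+1$ to $j$ if $j\in\rho$, and from $j$ to $j+1$ otherwise. For $i\in[1,\gamma]$, let $1+\varepsilon_i$ be the number of arrows starting at $i$. Call $i$ a \emph{source} if $\varepsilon_i=1$ and a \emph{sink} if $\varepsilon_i=-1$. The runs of $\rho$ are exactly the edge sets of the directed paths from a source to a sink, and the run $[s,t]$ has vertices $s,\dots,t+1$. Let $y_\rho$ be the product of the $y_i$ over all sinks.

A set $\eta\subseteq[1,\gamma]$ is \emph{closed} if every arrow which starts in $\eta$ ends in $\eta$. For $Z\subseteq[1,\gamma-1]$, it is \emph{$Z$-closed} if in addition all these arrows belong to $Z$. Let $\partial\eta$ be the set of edges with exactly one end in $\eta$, and put
\[g_\eta=\prod_{i\in\eta}y_i^{\varepsilon_i}\prod_{j\in Z\cap\partial\eta}(y_{j+1}-y_j).\]

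\begin{lemma}\label{poly}
The elements $g_\eta g$, where $\eta$ is $Z$-closed and $g$ is a monomial in $\{y_i\mid i\notin\eta\}$, form an $F$-basis of $y_\rho^{-1}J_\rho(Z)$.
\end{lemma}

\begin{proof}
The monomial $y_\rho\prod_{i\in\eta}y_i^{\varepsilon_i}$ is the product of the variables of the sinks outside $\eta$ and the sources inside $\eta$. A run contained in $Z$ either has an edge in $\partial\eta$, or has its source in $\eta$, or has its sink outside $\eta$. Hence $y_\rho g_\eta\in J_\rho(Z)$.

For $i\notin\eta$, let $n_i(\eta)$ be the number of edges of $Z$ joining $i$ to $\eta$. If $\eta$ is closed then these edges start at $i$, so $n_i(\eta)\le1+\varepsilon_i$. Define the \emph{leading monomial} of $g_\eta g$ by choosing from each factor $y_{j+1}-y_j$ the variable outside $\eta$. As $g$ varies, we obtain precisely the Laurent monomials $y^c=\prod y_i^{c_i}$ with
\begin{equation}\label{lead}
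c_i=\varepsilon_i\quad(i\in\eta),\qquad c_i\ge n_i(\eta)\quad(i\notin\eta).
\end{equation}
The space $y_\rho^{-1}J_\rho(Z)$ is spanned by Laurent monomials. We claim that each of them satisfies (\ref{lead}) for exactly one $Z$-closed set $\eta(c)$.

We build $\eta(c)$ one vertex at a time, starting with $\emptyset$. Suppose that $\eta$ is $Z$-closed, that $c$ agrees with $\varepsilon$ on $\eta$, and that $c_i<n_i(\eta)$ for some $i\notin\eta$. Then
\[\min(\varepsilon_i,0)\le c_i<n_i(\eta)\le1+\varepsilon_i.\]
If $c_i\ne\varepsilon_i$, then $i$ is a source, $c_i=0$ and $n_i(\eta)\ge1$. Follow an edge of $Z$ from $i$ into $\eta$ and continue to a sink. This gives a run in $Z$ none of whose variables divides $y_\rho y^c$, a contradiction. So $c_i=\varepsilon_i$ and $n_i(\eta)=1+\varepsilon_i$. Hence $\eta\cup\{i\}$ is $Z$-closed, and we add $i$ to $\eta$. The process ends at a set $\eta(c)$ satisfying (\ref{lead}).

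If a $Z$-closed set $\eta'$ also satisfies (\ref{lead}), then no step of the process leaves $\eta'$, so $\eta(c)\subseteq\eta'$. If the difference is non-empty, choose $i$ in it with no arrow to another of its elements. Then $n_i(\eta(c))=1+\varepsilon_i>c_i$, which is false. This proves the claim.

Finally, let $y^c$ be a non-leading monomial of $g_\eta g$, and put $\eta^-=\{i\in\eta\mid c_i=\varepsilon_i\}$. This is a proper subset of $\eta$. Each edge of $Z$ joining $\eta^-$ to a vertex $i\notin\eta$ has contributed $y_i$ to $y^c$, so $c_i\ge n_i(\eta^-)$ for all $i\notin\eta$. The process above therefore stays inside $\eta^-$, and $\eta(c)\subsetneq\eta$. So, up to signs, the elements $g_\eta g$ are unitriangular with respect to the monomial basis.
\end{proof}

For closed $\eta$, let $L_\eta$ be the simple $R(\eta)$-module such that $1_wL_\eta$ is one dimensional if all arrows inside $\eta$ point forwards in $w$, and is zero otherwise. The quotient of $R(\eta)$ by the dots and the remaining idempotents is the matrix algebra $\End_F(L_\eta)$.

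\begin{lemma}\label{rim}
Let $\sigma=\sigma_m$, $\rho=\rho_m$, $\beta=\cont\sigma$ and $\eta\subseteq[1,\gamma]$. There is a partition $\tau\subseteq\sigma$ of content $\beta-\eta$ if and only if $\eta$ is closed. In this case $\tau$ is unique, no node of $\sigma/\tau$ lies directly above a node of the next row of $\lambda$, and
\[\Res_{\beta-\eta,\eta}S(\sigma)\cong S(\tau)\boxtimes L_\eta.\]
\end{lemma}

\begin{proof}
If $m=0$, no row of $\sigma$ ends with a residue in $[1,\gamma]$, and only $\emptyset$ is closed. So let $m\ge1$ and suppose that $\tau$ exists. The rows of $\sigma$ end on diagonals in $[me,me+e-1]$, and no node of residue $0$ is removed. Hence the removed node of residue $i$ lies on diagonal $me+i$, and is the last node of $\sigma$ on that diagonal. So $\tau$ is unique. The next row of $\lambda$ ends on a diagonal smaller than $me$, so none of its nodes is directly below a removed node.

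The last node of $\sigma$ on diagonal $me+i$ has a neighbour to its right if and only if $i\notin\rho$. It has a neighbour below it if and only if $i-1\in\rho$. These neighbours are last on their own diagonals, and correspond to the arrows starting at $i$. Thus a set of such nodes can be removed if and only if its set of residues is closed. Moreover, if $i$ lies in a closed set then $\rho$ has an element $j\ge i$, so $\sigma$ does meet diagonal $me+i$. This proves the first assertion.

By Theorem~\ref{specht}(2), the component of $\Res_{\beta-\eta,\eta}S(\sigma)$ with final residues $w$ is $S(\tau)$ if $1_wL_\eta\ne0$, and is zero otherwise. The dots of $R(\eta)$ act as nilpotent endomorphisms of $S(\tau)$, so they vanish by Theorem~\ref{dom}. Hence $R(\eta)$ acts through $\End_F(L_\eta)$, which gives the isomorphism.
\end{proof}

\subsection{Manipulation of maps}
We first show that the relations linking different parts of $\mu$ may be discarded.

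\begin{lemma}\label{garnir}
Let $\widehat S=S((\mu_1))\circ S(\sigma_r)\circ\dots\circ S(\sigma_0)\circ S((\mu_b))$. Then
\[\Hom(S(\mu),S(\lambda))\cong\Hom(\widehat S,S(\lambda)).\]
\end{lemma}

\begin{proof}
Theorem~\ref{specht}(3) gives a surjection $\widehat S\to S(\mu)$. Let $v$ be the image of the generator under a map $\widehat S\to S(\lambda)$. Then $v=1_{\bi^\mu}v$, and $T_jv=qv$ for $s_j\in\sym\mu$. By Theorem~\ref{pres}, it is enough to prove that $C_{k,t}v=0$.

Put $m=\mu_1+\dots+\mu_k$. Let $V$ be the sum of the spaces $1_\bi S(\lambda)$ for which $\bi$ agrees with $\bi^\mu$ after position $m+t$. This is a module for the Hecke algebra of $\sym{m+t}$, and it contains $C_{k,t}v$. By Theorem~\ref{specht}(2) it is filtered by modules $S(\tau)$, where $\lambda/\tau$ has a standard filling by $m+t+1,\dots,n$ with the residues prescribed by $\bi^\mu$.

Suppose that such a $\tau$ has at most $k$ rows. Then $\lambda/\tau$ has exactly $\gamma-t$ nodes in the first $k$ rows. So the node $(k+1,1)$ has entry $m+j$ for some $j$ with $t<j\le\gamma+1\le\mu_{k+1}$. This node has residue $-k$, while position $m+j$ of $\bi^\mu$ has residue $j-1-k$. Since $1\le j-1\le\gamma<e$, this is impossible.

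Hence every $\tau$ has more than $k$ rows. But $C_{k,t}v$ is the image of the generator under a map $M^{(\mu_1,\dots,\mu_{k-1},\mu_k+t)}\to V$. It is therefore zero, by Theorem~\ref{dom}.
\end{proof}

The next lemma removes the factors of $\widehat S$ one at a time.

\begin{lemma}\label{peel}
Let $\sigma$ consist of the first $k$ rows of a partition $\nu$, and $\bar\nu$ of the other rows. Let $\kappa\subseteq\sigma$ be a partition of content $\beta$, and let $X$ be a finite dimensional $R(\xi)$-module. Suppose that $\tau_k\ge\nu_{k+1}$ for every partition $\tau\subseteq\sigma$ with $0\le\beta-\cont\tau\le\xi$. Put
\[X'=\Hom_{R(\beta)}\big(S(\kappa),\Res_{\beta,*}(X\circ S(\sigma))\big).\]
Then for every module $M$,
\[\Hom\big(S(\kappa)\circ M,\,X\circ S(\nu)\big)\cong\Hom\big(M,\,X'\circ S(\bar\nu)\big).\]
\end{lemma}

\begin{proof}
For $0\le\eta\le\xi$, the surjection of Theorem~\ref{specht}(3) gives a map
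\[\iota_\eta:\big(\Res_{\beta-\eta,*}S(\sigma)\big)\circ S(\bar\nu)\longrightarrow\Res_{\beta-\eta,*}S(\nu),\]
where the induction involves only the second block of strands. The left side has a basis of vectors $\psi_d(\psi_{\mf s}z^\sigma\otimes\psi_{\mf t}z^{\bar\nu})$. Here $\mf s$ and $\mf t$ are standard, the first $|\beta-\eta|$ entries of $\mf s$ fill a partition $\tau$ of content $\beta-\eta$, and $d$ shuffles the other entries of $\mf s$ with those of $\mf t$.

Since $\tau_k\ge\nu_{k+1}$, the resulting $\nu$-tableau is standard. Every standard $\nu$-tableau whose first $|\beta-\eta|$ entries have content $\beta-\eta$ and lie in the first $k$ rows arises exactly once. The products of crossings are reduced. So by Theorem~\ref{specht}, $\iota_\eta$ is injective, and its cokernel is filtered over $R(\beta-\eta)$ by modules $S(\tau)$ with $\tau$ having more than $k$ rows.

Now consider the analogous map
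\[\iota:\big(\Res_{\beta,*}(X\circ S(\sigma))\big)\circ S(\bar\nu)\longrightarrow\Res_{\beta,*}(X\circ S(\nu)).\]
On the Mackey factor in which $X$ contributes the content $\eta$ to the first block, it is induced from $\iota_\eta$. Induction is exact, so $\iota$ is injective. Its cokernel is filtered over $R(\beta)$ by modules $X''\circ S(\tau)$ with $\tau$ having more than $k$ rows. By (\ref{adj}) and Theorems~\ref{specht}(2) and~\ref{dom},
\[\Hom\big(S(\kappa),X''\circ S(\tau)\big)\cong\Hom\big(\Res_{\cont\tau,*} S(\kappa),S(\tau)\boxtimes X''\big)=0.\]
So $\iota$ induces an isomorphism
\[X'\circ S(\bar\nu)\cong\Hom_{R(\beta)}\big(S(\kappa),\Res_{\beta,*}(X\circ S(\nu))\big),\]
and the result follows from the first isomorphism in (\ref{adj}).
\end{proof}

\subsection{The ideals}
We now identify the module $X'$ of Lemma~\ref{peel} when $\kappa=\sigma=\sigma_m$.

\begin{proposition}\label{ideal}
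Let $S=S(\sigma_m)$, $\beta=\cont\sigma_m$ and $\rho=\rho_m$. For every finite dimensional $R(\theta)$-module $X$, there is an isomorphism of $R(\theta)$-modules
\[\Hom_{R(\beta)}\big(S,\Res_{\beta,\theta}(X\circ S)\big)\cong\Hom_{R(\theta)}(I_\rho,X).\]
\end{proposition}

\begin{proof}
Write $R=R(\theta)$. By (\ref{adj}), the left side is dual to $B\otimes_RX^*$, where $B$ is the $R$-bimodule
\[B=S^\dagger\otimes_{R(\beta)}\Res_{\beta,\theta}(S^*\circ R).\]
Since the anti-involution preserves $I_\rho$, the right side is dual to $I_\rho\otimes_RX^*$. So it suffices to show that $B\cong I_\rho$. We find a spanning set of $B$, and then a bimodule map which takes it to the basis of Lemma~\ref{poly}.

\smallskip\noindent\emph{Step 1: a spanning set.}
Consider the Mackey factor of $\Res_{\beta,\theta}(S^*\circ R)$ in which two blocks of content $\eta$ are crossed. By Lemma~\ref{rim} it is zero unless $\eta$ is closed. If $\eta$ is closed and $\tau$ is as in that lemma, then
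\[S^\dagger\otimes_{R(\beta)}\big(S(\tau)^*\circ R(\eta)\big)\cong\big(S(\tau)^\dagger\otimes_{R(\beta-\eta)}S(\tau)^*\big)\otimes L_\eta^\dagger\cong L_\eta^\dagger.\]
The last map is evaluation, which is bijective because $\End(S(\tau))=F$. Tensor product is right exact. Hence $B$ has a filtration whose factors are quotients of the bimodules
\[\Lambda_\eta\otimes_{R(\theta-\eta)}\Lambda_\eta^\dagger,\qquad\text{where }\Lambda_\eta=L_\eta\circ R(\theta-\eta).\]

Fix orderings $w,w'$ of $\theta$, and let $Z=Z(D(w'),D(w))$. This is the set of edges in $[1,\gamma-1]$ whose arrows point forwards in both $w$ and $w'$. The $(w',w)$-component of $\Lambda_\eta\otimes\Lambda_\eta^\dagger$ is zero unless $\eta$ is $Z$-closed, in which case it is free of rank one over $F[y_i\mid i\notin\eta]$.

To write down its generator, let $\bar w$ list first $\eta$ and then its complement, each in the order given by $w$. Put $l=|\eta|$. Choose $v\in S$ and $v^*\in S^*$ with $v^*(v)=1$, whose last $l$ residues are the first $l$ terms of $\bar w$. Put $z=v^*\otimes1_{\bar w}\in S^*\circ R$. Call the last $l$ strands of $v^*$ \emph{old} and the first $l$ strands of $1_{\bar w}$ \emph{new}. Let $\Xi$ be the reduced product of crossings which interchanges the old and new blocks. Then $1_{w'}B1_w$ is spanned by the elements
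\begin{equation}\label{span}
E_{w',\bar w}\,(v\otimes\Xi z)\,E_{\bar w,w}\,g,
\end{equation}
where $\eta$ is $Z$-closed and $g$ is a monomial in $\{y_i\mid i\notin\eta\}$.

\smallskip\noindent\emph{Step 2: a bimodule map.}
Let $Y=y_1\cdots y_\gamma$, $R'=R[Y^{-1}]$ and $V=\Res_{\beta,\theta}(S^*\circ R')$. The left action of $Y$ on the last $\gamma$ strands of $V$ commutes with the left action of $R(\beta)\otimes R$ and the right action of $R'$. It is invertible on the bottom Mackey factor $V_0=S^*\boxtimes R'$. It is zero on all the other factors, since the dots kill $L_\eta$. Therefore $V=V_0\oplus\Ker Y^\gamma$. Let $\operatorname{pr}:V\to V_0$ be the projection. Following $\operatorname{pr}$ by evaluation of $S^*$ on $S$, we obtain a bimodule map
\[\pi:B\longrightarrow R'.\]

\smallskip\noindent\emph{Step 3: the image of the spanning set.}
Write $\Xi=\Xi_2\Psi\Xi_1$. Here $\Xi_1$ moves each new strand to the place immediately after the old strand of the same residue, $\Psi$ crosses these $l$ pairs, and $\Xi_2$ is the image of $\Xi_1$ under the anti-involution. This is a reduced expression, as it has $2\binom l2+l=l^2$ crossings. The products $\Xi_1$ and $\Xi_2$ cross only strands of different residues, so dots slide through them.

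Put $z'=\Xi_1z$, and suppose that the pair of residue $i$ occupies positions $k_i$ and $k_i+1$. Then $x_{k_i}z'=0$ and $x_{k_i+1}z'=z'y_i$. By (\ref{dot}),
\[x_{k_i+1}\big(\psi_{k_i}z'-z'y_i^{-1}\big)=0.\]
Expand $\Psi=\prod_{i\in\eta}\big((\psi_{k_i}-y_i^{-1})+y_i^{-1}\big)$, with the $y_i^{-1}$ acting on the right, and apply it to $z'$. Each term other than $z'\prod y_i^{-1}$ is killed by some $x_{k_i+1}$. Since $\Xi_2$ carries position $k_i+1$ into the last $\gamma$ strands, it takes such a term into $\Ker Y$.

The new strand of residue $i$ crosses the old strand of residue $j$ in $\Xi_1$ exactly when $i$ precedes $j$ in $\bar w$. So, by (\ref{square}), $\Xi_2\Xi_1z$ is obtained from $z$ by multiplying by $\pm y_i$ for each arrow starting at $i\in\eta$. There are $1+\varepsilon_i$ such arrows. Hence
\[\operatorname{pr}(\Xi z)=\Xi_2\Xi_1z\prod_{i\in\eta}y_i^{-1}=\pm z\prod_{i\in\eta}y_i^{\varepsilon_i}.\]

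The arrows in $\partial\eta$ point into $\eta$, whereas $\bar w$ lists $\eta$ first. On all other edges $\bar w$ agrees with $w$. So the edges on which $\bar w$ differs from both $w$ and $w'$ are those in $Z\cap\partial\eta$. By (\ref{mult}), $\pi$ sends the element (\ref{span}) to $\pm g_\eta g\,E_{w',w}$. By Lemma~\ref{poly}, these images form a basis of $y_\rho^{-1}J_\rho(Z)E_{w',w}$. Thus $\pi$ is injective, and $y_\rho\pi$ is an isomorphism from $B$ onto $I_\rho$.
\end{proof}

\subsection{Summary}
Write $\Phi_\rho$ for the functor $\Hom(I_\rho,-)$, on either $R(\theta)$-modules or $A$-modules.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{garnir}, we must compute $\Hom(\widehat S,S(\lambda))$. Apply Lemma~\ref{peel} with $\nu=\lambda$, $\sigma=(\lambda_1)$, $\kappa=(\mu_1)$, $\xi=0$ and $X=F$. The hypothesis holds as $\mu_1\ge\lambda_2$, and $X'=L$. Next apply it with $\xi=\theta$ and $\kappa=\sigma=\sigma_m$, for $m=r,r-1,\dots,0$ in turn. The hypothesis now holds by Lemma~\ref{rim}, and $X'\cong\Phi_{\rho_m}X$ by Proposition~\ref{ideal}. We arrive at
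\[\Hom\big(S((\mu_b)),\,X\circ S((\lambda_b))\big),\qquad X=\Phi_{\rho_1}\cdots\Phi_{\rho_r}L.\]
The module $S((\mu_b))$ restricts to $S((\lambda_b))\boxtimes L$. So (\ref{adj}) gives
\begin{equation}\label{transfer}
\Hom_\h(S^\lambda,S^\mu)\cong\Hom_A(L,\Phi_{\rho_1}\cdots\Phi_{\rho_r}L).
\end{equation}
The theorem follows from the adjunction between $I_\rho\otimes_A-$ and $\Phi_\rho$.
\end{proof}

\begin{corollary}\label{unique}
Suppose that $e\ne2$, $\gamma<e$ and $e\mid h$. Then $\Hom_\h(S^\lambda,S^\mu)\ne0$. This space is one dimensional unless $0<\mu_i-\mu_{i+1}<\gamma$ for some $i$ with $a<i<b-1$.
\end{corollary}

\begin{proof}
Let $\bar A$ be the quotient of $A$ by the ideal generated by the $E_{D,D}$ with $D\ne\emptyset$. Then $\bar A=F[y]$, where $y$ is the image of every $y_i$. The $F[y]$-module $U=\bar A\otimes_AI_{\rho_r}\otimes_A\dots\otimes_AI_{\rho_1}\otimes_A\bar A$ is finitely generated. It has rank one, because each $I_\rho$ contains $y_1\cdots y_\gamma A$. So $U/yU\ne0$, and by Theorem~\ref{main} this is the dual of the homomorphism space.

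A run of $\rho_m$ which lies outside $\rho_m$ has length $\mu_i-\mu_{i+1}\in[1,\gamma-1]$ for some $a<i<b-1$. If there are no such runs, then $I_{\rho_m}E_{\emptyset,\emptyset}=AE_{\emptyset,\emptyset}$ for all $m$. Hence $E_{\emptyset,\emptyset}\Phi_{\rho_m}X\cong E_{\emptyset,\emptyset}X$ for all $X$, and (\ref{transfer}) has dimension at most one.
\end{proof}

For $\gamma=1$ this is the theorem of~\cite{L1} for $e\ne2$. The corollary also shows that, when $\gamma<e$ and $e\ne2$, the map constructed in~\cite{LM2} for a separated pair spans the homomorphism space.

\section{Homomorphism spaces of large dimension}\label{large}
We now evaluate (\ref{transfer}) in closed form for a class of pairs which includes all those with $\gamma=2$. For $1\le j<\gamma$, put $\{j\}^c=[0,\gamma]\setminus\{j\}$. Delete from the sequence $\rho_1,\dots,\rho_r$ every term other than $\{j\}$ and $\{j\}^c$, and let $k_j$ be the number of maximal blocks of consecutive terms $\{j\}$ in what remains. We extend the Fibonacci numbers by $f_0=0$ and $f_{-1}=1$.

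\begin{theorem}\label{fib}
Suppose that $2\le\gamma<e$ and $e\mid h$, and that every window which has a run is of the form $\{j\}$ or $\{j\}^c$. Then
\[\dim\Hom_\h(S^\lambda,S^\mu)=\prod_{j=1}^{\gamma-1}f_{2k_j-1}.\]
\end{theorem}

\begin{proof}
The elements $\phi_j=\sum_DE_{D\triangle\{j\},D}$ commute, and $\phi_j^2=y_{j+1}-y_j$. Let $X$ be an $A$-module killed by all the $y_i$, and write $X_D=E_{D,D}X$. Let $\rho$ be $\{j\}$ or $\{j\}^c$. Then $\Phi_\rho X$ is also killed by the $y_i$.

Take $D$ with $D\cap\{j\}=\rho\cap\{j\}$, and put $D'=D\triangle\{j\}$. Then $I_\rho E_{D',D'}=AE_{D',D'}$. The module $AE_{D,D}$ is free of rank one over the polynomial ring $F[y_j,\phi_1,\dots,\phi_{\gamma-1}]$, and $I_\rho E_{D,D}$ corresponds to the ideal $(y_j,\phi_j)$. The relations between these two generators are generated by $\phi_j\cdot y_j=y_j\cdot\phi_j$. Evaluating homomorphisms on the generators gives
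\[(\Phi_\rho X)_{D'}=X_{D'},\qquad(\Phi_\rho X)_D=\Ker(\phi_j|_{X_D})\oplus X_{D'}.\]
On $(\Phi_\rho X)_D$, the element $\phi_j$ acts as projection onto the second summand. On $(\Phi_\rho X)_{D'}$ it acts by $x\mapsto(y_j\phi_jx,\phi_j^2x)=0$. The other $\phi_i$ act componentwise.

It follows that the modules built successively from $L$ in (\ref{transfer}) are tensor products $\bigotimes_j(X^j_0\oplus X^j_1)$. Here $\phi_j$ acts on the $j$th factor, the subscript is $|D\cap\{j\}|$, and $\Phi_{\{j\}}$ and $\Phi_{\{j\}^c}$ change only the $j$th factor. A window with no runs gives the identity functor.

Fix $j$. For $s=0,1$, let $d_s=\dim X^j_s$ and $c_s=\dim\Ker(\phi_j|_{X^j_s})$. The two functors act on $(c_0,d_0,c_1,d_1)$ by
\begin{align*}
\Phi_{\{j\}}&:(c_0,d_0,c_1,d_1)\longmapsto(d_0,\,d_0,\,c_1,\,c_1+d_0),\\
\Phi_{\{j\}^c}&:(c_0,d_0,c_1,d_1)\longmapsto(c_0,\,c_0+d_1,\,d_1,\,d_1).
\end{align*}
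Both maps are idempotent. The second preserves $c_0$ and fixes the initial value $(1,1,0,0)$. By induction, the value after the $k$th block of terms $\{j\}$ is $(f_{2k-1},f_{2k-1},f_{2k-2},f_{2k})$. So the final value of $c_0$ is $f_{2k_j-1}$. The dimension of (\ref{transfer}) is the product of these values over $j$.
\end{proof}

When $\gamma=2$, the only subsets of $[0,2]$ which have a run are $\{1\}$ and $\{0,2\}$. So the condition on the windows always holds, and we obtain the two node analogue of Lyle's theorem.

\begin{corollary}\label{two}
Suppose that $e\ne2$ and that $(\lambda,\mu)$ is a $2$-pair. Then
\[\dim\Hom_\h(S^\lambda,S^\mu)=\begin{cases}f_{2k_1-1}&\text{if }e\mid\mu_a-\mu_b+b-a+2,\\0&\text{otherwise}.\end{cases}\]
\end{corollary}

To reach the remaining Carter--Payne pairs we reduce from characteristic zero, as in~\cite{L2} and~\cite{FC}. We now allow $e=2$.

\begin{proposition}\label{reduce}
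Suppose that $p>0$ and that $(\lambda,\mu)$ is a $\gamma$-pair with $\gamma\ge2$. Suppose that $N=ep^l$ divides $h$ and $N>\gamma$. Then $\dim\Hom_\h(S^\lambda,S^\mu)$ is at least the dimension given by Theorem~\ref{main} over $\mathbb C$, with $N$ in place of $e$.
\end{proposition}

\begin{proof}
Let $\zeta\in\mathbb C$ be a primitive $N$th root of unity. The $N$th cyclotomic polynomial vanishes at $q\in F$, so there is a ring homomorphism $\Z[\zeta]\to F$ sending $\zeta$ to $q$. Specht modules are free over $\Z[\zeta]$ and compatible with change of rings. Hence the homomorphism spaces over $\mathbb C$ and over $F$ are the kernels of a matrix over $\Z[\zeta]$ and of its image over $F$. The rank of this matrix cannot increase on passing to $F$. Finally, Theorem~\ref{main} applies over $\mathbb C$ because $N>\gamma\ge2$.
\end{proof}

Carter--Payne pairs with a given value of $\gamma$ exist precisely when $p>0$ or $\gamma<e$.

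\begin{theorem}\label{unbounded}
Fix $F$, $q$ and $\gamma\ge2$, with $p>0$ or $\gamma<e$. For each $k\ge1$ there is a Carter--Payne $\gamma$-pair $(\lambda,\mu)$, in which $\mu$ has $k+(k-1)\gamma+2$ rows, such that
\[\dim\Hom_\h(S^\lambda,S^\mu)\ge f_{2k-1}.\]
Equality holds for this pair if $\gamma<e$.
\end{theorem}

\begin{proof}
Take $N=e$ if $\gamma<e$, and otherwise take any $N=ep^l>\gamma$. For $1\le m\le2k-1$, let $\rho_m=\{1\}$ if $m$ is odd and $\rho_m=\{1\}^c$ if $m$ is even. List the numbers $2kN$, $\gamma$ and $mN+j$ (for $j\in\rho_m$) as $u_1>\dots>u_b$, so that $b=k+(k-1)\gamma+2$. Put $\mu_i=u_i+i-b$, and form $\lambda$ by moving the $\gamma$ nodes of row $b$ to row $1$. Then $h=2kN$, and the windows with respect to $N$ are $\rho_1,\dots,\rho_{2k-1}$. So $k_1=k$ and $k_j=0$ for $j>1$. Now apply Theorem~\ref{fib}, together with Proposition~\ref{reduce} if $\gamma\ge e$.
\end{proof}

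When $\gamma=2$ and $e=3$, the $u_i$ in this proof are $6k,6k-2,\dots,2$, which gives (\ref{example}).

\end{document}
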